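\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sing}{Sing}

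\title{\textbf{On the Degrees of Algebraic Theta Divisors\\ of Reduced Curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute, in every multidegree, the degree of the polynomial theta function of a reduced curve whose generalized Jacobian is a vector space. The curve may be reducible and need not be Gorenstein. We prove the conjecture of Agostini, \c{C}elik and Little that each irreducible component of the theta divisor has degree at most $g(g+1)/2$, and we find all cases of equality. The formula and the bound extend to rank one torsion-free sheaves on arbitrary reduced curves, when the degree is measured along the unipotent part of the Jacobian.
\end{abstract}

\section{Introduction}

The theta divisor of a smooth curve of genus $g$ is swept out by sums of $g-1$ abelian integrals, and its equation is transcendental. When the curve acquires singularities, the integrals lose some of their periods. If no period survives, the generalized Jacobian is a vector space and the theta function is a polynomial. Such polynomials define the algebraic translation surfaces of Eiesland \cite{Eiesland}, and they produce rational solutions of the KP equation \cite{BEL,ACL,Little}.

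Agostini, \c{C}elik and Little \cite[Theorem 1.1]{ACL} found the degree of this polynomial for integral, rational, Gorenstein curves with unibranch singularities. It is $\sum_P|\lambda_P|$, where $\lambda_P$ is the partition given by the gaps of the value semigroup at the singular point $P$. They deduced the bound $g(g+1)/2$, which is reached exactly for a single singularity with semigroup $\langle 2,2g+1\rangle$. For reducible curves they computed examples, and they conjectured that each irreducible component of the theta divisor obeys the same bound \cite[Conjecture 6.5]{ACL}. Here we prove this conjecture and extend the exact formula to all reduced curves.

Let $C=C_1\cup\dots\cup C_m$ be a reduced, connected, projective complex curve of arithmetic genus $g$. We call $C$ \emph{unipotent} if $\Jac(C)$ is a vector space. Suppose that this is so, and let $\bd=(d_1,\dots,d_m)$ be a multidegree of total degree $g-1$. The line bundles of multidegree $\bd$ that have a nonzero section form the zero set of a determinant $\theta_\bd$, which is a polynomial on $\Jac(C)$. If $\bd\geq0$, this set contains the closure $W_\bd$ of the image of the Abel map of multidegree $\bd$. As in \cite{ACL}, the \emph{theta divisor} $\Theta$ is the union of these $W_\bd$.

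At a point $P$ with several branches, the gap sequence has to be replaced by a finite collection of sets. Choose a coordinate $t_b$ on each branch $b$. A \emph{gap set} is a family $S=(S_b)$ of finite subsets of $\NN$ such that the monomials $t_b^s$, $s\in S_b$, are a basis of the normalization of the local ring modulo the local ring. Each $S_b$ gives a partition $\lambda(S_b)$ by the usual rule. For an integer vector $\bn=(n_b)$ we put
\[
D_P(\bn)=\max\Big\{\sum_b|\lambda(S_b)| \;:\; S\text{ is a gap set with }\#S_b=n_b\text{ for all }b\Big\},
\]
with the conventions $\max\emptyset=\deg0=-\infty$. If a unipotent curve is normalized at $P$ alone, it breaks into connected curves $Z_b$, one for each branch. We let $\bn_P$ be the vector with entries
\begin{equation}\label{eq:nb}
n_b=\deg(\bd|_{Z_b})+1-p_a(Z_b).
\end{equation}

\begin{theorem}\label{thm:formula}
Let $C$ be a unipotent curve of arithmetic genus $g$, and let $\bd$ be a multidegree of total degree $g-1$. Then
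\[
\deg\theta_\bd=\sum_{P\in\Sing(C)}D_P(\bn_P).
\]
The function $D_P$ is determined by the value semigroup of $P$, through formula \eqref{eq:semigroupformula} below. The summand of a unibranch point is $|\lambda_P|$.
\end{theorem}

Our second result concerns the components of $\Theta$. For a branch $b$ at $P$, consider the germs of functions that vanish at $P$ and are identically zero on all the other branches. Their orders along $b$, together with $0$, form a numerical semigroup $\HH_b$. At a unibranch point this is the value semigroup.

\begin{theorem}\label{thm:conjecture}
Let $C$ be a unipotent curve of arithmetic genus $g\geq1$. All irreducible components of $\Theta$ are hypersurfaces. If $W_\bd$ is one of them, the following hold.
\begin{enumerate}
\item[(a)] Let $Y$ be a minimal subcurve on which the line bundles of multidegree $\bd$ have Euler characteristic zero. Then $\deg W_\bd$ is the number that Theorem \ref{thm:formula} gives for $Y$ and $\bd|_Y$.
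\item[(b)] We have
\[
\deg W_\bd\;\leq\;\frac{g(g+1)}2-\binom{g-\max_i d_i}{2}\;\leq\;\frac{g(g+1)}2 .
\]
\item[(c)] The degree equals $g(g+1)/2$ if and only if some component $C_i$ with $d_i=g-1$ has a branch $b$ with $\HH_b=\langle2,2g+1\rangle$.
\end{enumerate}
\end{theorem}

Equality in (c) does occur for reducible curves, for instance with a singularity of type $D_{2g+1}$. Both theorems rest on Theorem \ref{thm:general}, which makes no assumption on the singularities, on the genera of the components or on the way they meet, and which allows torsion-free sheaves. The one hypothesis that we keep is that the curve is reduced. Without it, the degree of the theta function is unbounded already in genus one.

Some of the ingredients have a history. Tau functions as determinants, and their expansions in Schur polynomials, are due to Sato and to Segal and Wilson \cite{SW}. For integral rational curves with unibranch singularities, Gorenstein or not, the additive degree formula is implicit in Wilson's study of the adelic Grassmannian \cite{Wilson}. Our local determinants are polynomial tau functions of the multicomponent KP hierarchy, which were described by Kac and van de Leur \cite{KvdL}. Weighted matroid intersection is an established tool for finding degrees of determinants \cite{Murota}. For nodal curves, the components of the theta divisor were studied by Beauville \cite{Beauville}, Caporaso \cite{Caporaso} and Coelho and Esteves \cite{CE}, and Section \ref{sec:components} is modelled on their statements.

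The new difficulty at a point with several branches is that many gap sets can be maximal at once. Their contributions might cancel, and none of them need come from a numerical semigroup. We break the ties by weighting the branches with real numbers that are independent over $\QQ$. The leading term then becomes a single product of Schur polynomials, whose hook lengths give linearly independent directions in the Jacobian. This yields both the formula and the bound.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:tau} expands the theta function in local tau functions, and Section \ref{sec:components} identifies the components of $\Theta$. The degrees are computed in Section \ref{sec:degrees}. Section \ref{sec:further} discusses extremal and nonreduced examples.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Singular curves}

Curves are reduced, connected and projective over $\CC$, except in Example \ref{ex:nonreduced}, and $0\in\NN$. A subcurve is a nonempty union of components, possibly disconnected. Let $\nu\colon\tC=\bigsqcup\tC_i\to C$ be the normalization. A \emph{branch} is a point of $\tC$ over a singular point. We write $B$ for the set of all branches and $B_P$ for those over $P$, and we fix a local coordinate $t_b$ at each $b\in B$. The completed local ring at $P$ and its maximal ideal are subspaces
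\[
\cO_P\subseteq\tO_P=\bigoplus_{b\in B_P}\CC[\![t_b]\!],\qquad
\fm_P\subseteq\widetilde\fm_P=\bigoplus_{b\in B_P}t_b\CC[\![t_b]\!].
\]
The monomial $t_b^s$ is understood to be zero on the other branches, also when $s=0$. We put
\[
\delta_P=\dim\tO_P/\cO_P,\qquad U_P=\widetilde\fm_P/\fm_P,\qquad u_P=\dim U_P=\delta_P-\#B_P+1,
\]
and $U=\bigoplus_PU_P$, $u=\dim U$. The \emph{incidence graph} $G$ has the components and the singular points as vertices, and the branches as edges. From $g=\sum g(\tC_i)+\sum\delta_P-m+1$ we get
\begin{equation}\label{eq:genus}
g=\sum_ig(\tC_i)+\dim H_1(G,\QQ)+u.
\end{equation}

The \emph{value semigroup} $\HH_P\subseteq\NN^{B_P}$ consists of the vectors of orders of the nonzerodivisors of $\cO_P$. The semigroup $\HH_b$ of the Introduction is the value semigroup of the unibranch ring
\[
R_b=\CC\oplus\big(\cO_P\cap t_b\CC[\![t_b]\!]\big)\subseteq\CC[\![t_b]\!].
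\]
Note that $\CC[\![t_b]\!]/R_b$ is naturally the image of $t_b\CC[\![t_b]\!]$ in $U$.

\subsection{Gap sets and partitions}\label{sec:gaps}

A finite set $A=\{s_1>\dots>s_n\}\subset\NN$ has a partition $\lambda(A)$ with parts $\lambda_j=s_j-(n-j)$. Thus $\lambda_j$ counts the elements of $\NN\setminus A$ below $s_j$, and $|\lambda(A)|=\sum_js_j-\binom n2$. The set of hook lengths of this partition is
\[
H(A)=\{s-s' : s\in A,\ s'\in\NN\setminus A,\ s'<s\}.
\]

\begin{lemma}\label{lem:hooks}
Let $h=\#H(A)$. Then $\lambda_j\leq\max(h+1-j,0)$ for all $j$. Hence $|\lambda(A)|\leq\binom{h+1}2$, and equality implies $\#A\geq h$ and $H(A)=\{1,3,\dots,2h-1\}$.
\end{lemma}

\begin{proof}
Let $e=\min(\NN\setminus A)$ and suppose $\lambda_j>0$. There are $\lambda_j$ hook lengths of the form $s_j-s'$, all at most $s_j-e$. The $j-1$ hook lengths $s_i-e$ with $i<j$ are larger. So $h\geq\lambda_j+j-1$. In the case of equality the nonzero parts are $h,h-1,\dots,1$, which means that $A=\{0,\dots,e-1\}\cup\{e+1,e+3,\dots,e+2h-1\}$.
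\end{proof}

Let $M\subseteq\tO_P$ be an $\cO_P$-submodule of finite codimension. It contains all series that vanish to high enough order on every branch. A \emph{gap set} of $M$ is a subset $S\subset B_P\times\NN$ whose monomials $t_b^s$ form a basis of $\tO_P/M$. There are finitely many gap sets, and at least one. Writing $S_b=\{s:(b,s)\in S\}$, we call $(\#S_b)_b$ the \emph{type} of $S$ and $\sum_b|\lambda(S_b)|$ its \emph{size}. Let $D_M(\bn)$ be the largest size of a gap set of type $\bn$, so that $D_P=D_{\cO_P}$.

For $\bv\in\ZZ^{B_P}$, let $\rho_M(\bv)$ be the dimension of the span in $\tO_P/M$ of the $t_b^s$ with $s\geq\max(v_b,0)$. When $M=\cO_P$, this function can be read off from $\HH_P$. Indeed, it vanishes for large $\bv$. For $\bv\geq0$, raising $v_b$ by one leaves it unchanged if some $\mathbf h\in\HH_P$ has $\mathbf h\geq\bv$ and $h_b=v_b$, and lowers it by one otherwise.

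\begin{example}\label{ex:unibranch}
Let $P$ be unibranch, with gaps $w_1<\dots<w_\delta$. These form a gap set of $\cO_P$, and $\rho_{\cO_P}(v)$ is the number of gaps that are at least $v$. Therefore the $j$-th smallest element of any gap set is at most $w_j$, and $D_P(\delta)=|\lambda_P|$. $\triangle$
\end{example}

\subsection{Generalized Jacobians and theta functions}\label{sec:theta}

The group $\Jac(C)$ of line bundles of multidegree zero is the quotient of $H^1(\cO_C)=H^0(\omega_C)^*$ by the periods. The sections of $\omega_C$ are the meromorphic differentials $\omega$ on $\tC$, regular outside $B$, such that $\sum_{b\in B_P}\operatorname{Res}_b(f\omega)=0$ for all $P$ and all $f\in\cO_P$.

A unit $\gamma$ of $\bigoplus_P\tO_P$ defines a line bundle $L_\gamma\subseteq\nu_*\cO_{\tC}$, whose local sections are the functions $v$ with $\gamma v\in\cO_P$ at each $P$. Every unit has the form $\gamma=c\,e^f$, with $c\in(\CC^*)^B$ and
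\[
f=\sum_{b\in B}\sum_{k\geq1}x_{b,k}\,t_b^k .
\]
The map $f\mapsto L_{e^f}$ identifies $U$ with the maximal unipotent subgroup of $\Jac(C)$, and $\nu^*\colon\Jac(C)\to\prod\Jac(\tC_i)$ is surjective \cite[Section 9.2]{BLR}. By \eqref{eq:genus}, $C$ is unipotent exactly when all components are rational and $G$ is a tree; compare \cite[Proposition 6.1]{ACL}. In that case all periods vanish, and $U\cong\Jac(C)\cong H^0(\omega_C)^*$ as vector spaces.

Let $F$ be a torsion-free sheaf, of rank one on each component, with $\chi(F)=0$. It is a subsheaf of $\nu_*\tF$, where $\tF$ is the line bundle $\nu^*F/\text{torsion}$. After choosing a generator of $\tF$ at each branch, the completed stalk of $F$ at $P$ becomes a submodule $M_P\subseteq\tO_P$. If $F$ is invertible, we arrange that $M_P=\cO_P$. With $Q=\bigoplus_P\tO_P/M_P$, we have exact sequences
\begin{equation}\label{eq:sequence}
0\longrightarrow F\otimes L_\gamma\longrightarrow\nu_*\tF\xrightarrow{\ v\mapsto\gamma v\ }Q\longrightarrow0 .
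\end{equation}
If $H^1(\tF)\neq0$, every $F\otimes L_\gamma$ has a nonzero section and we put $\theta_F=0$. Otherwise $h^0(\tF)=\dim Q$, and we define the \emph{theta function}, up to a nonzero scalar, by
\begin{equation}\label{eq:theta}
\theta_F(f)=\det\big(H^0(\tF)\to Q,\ v\mapsto e^fv\big).
\end{equation}
This is a polynomial in finitely many $x_{b,k}$, and it vanishes exactly when $H^0(F\otimes L_{e^f})\neq0$. For $f'\in\bigoplus\fm_P$, multiplication by $e^{f'}$ is a unipotent automorphism of $Q$, so $\theta_F(f+f')=\theta_F(f)$. Thus $\theta_F$ is a polynomial on $U$. Its degree on $U$ equals its degree in the $x_{b,k}$, since pullback by a linear surjection preserves degrees. The function $\theta_{F\otimes L_\gamma}$ is obtained by writing $\gamma e^f$ in place of $e^f$ in \eqref{eq:theta}. In particular, twisting $F$ by an element of $U$ translates $\theta_F$.

Now let $C$ be unipotent, and choose a smooth base point $p_i$ of $C$ on each $C_i$. For $|\bd|=\sum d_i=g-1$ we set $\theta_\bd=\theta_F$ with $F=\cO_C(\sum d_ip_i)$. For any $\bd\geq0$, the irreducible variety $W_\bd\subseteq\Jac(C)$ is the closure of the set of classes $\cO_C(E-\sum d_ip_i)$, where $E$ is effective of multidegree $\bd$ and supported on the smooth locus. A change of base points only translates $\theta_\bd$ and $W_\bd$.

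\subsection{Schur--Weierstrass polynomials}

Define $\sigma_j$ by $\exp(\sum_{k\geq1}x_kt^k)=\sum_j\sigma_j(\bx)t^j$, with $\sigma_j=0$ for $j<0$. For a set $A\subset\NN$ with $n$ elements, the Schur--Weierstrass polynomial of $\lambda(A)$ is
\begin{equation}\label{eq:JT}
\sigma_{\lambda(A)}=\det(\sigma_{s-s'})_{s\in A,\ 0\leq s'<n},
\end{equation}
with rows and columns in increasing order. We give $x_k$ the \emph{weight} $k$, so that the degree of a monomial is at most its weight. The $\sigma_\lambda$ are linearly independent, $\sigma_\lambda$ is homogeneous of weight $|\lambda|$, and its coefficient of $x_1^{|\lambda|}$ is positive \cite[Chapter I]{Macdonald}. We also need the following consequence of the Murnaghan--Nakayama rule.

\begin{lemma}\label{lem:MN}
If $k\in H(A)$, then $\partial\sigma_{\lambda(A)}/\partial x_k\neq0$.
\end{lemma}

\begin{proof}
We have $\partial\sigma_j/\partial x_k=\sigma_{j-k}$. Differentiating \eqref{eq:JT} row by row gives one term $\pm\sigma_{\lambda(A')}$ for each set $A'$ obtained from $A$ by replacing an element $s$ with $s-k\in\NN\setminus A$. There is at least one such set, and different sets give different partitions.
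\end{proof}

\section{Theta functions and local tau functions}\label{sec:tau}

In this section we split the theta function into contributions of the singular points, up to terms of lower weight. Write $\bx_b=(x_{b,1},x_{b,2},\dots)$, where $x_{b,k}$ has weight $k$. Let $M\subseteq\tO_P$ be as in Section \ref{sec:gaps}, and let $\bn$ be the type of a gap set. The \emph{local tau function} is
\[
\tau_{M,\bn}=\det\Big(\bigoplus_{b\in B_P}\langle t_b^s:0\leq s<n_b\rangle\longrightarrow\tO_P/M,\quad v\mapsto e^fv\Big).
\]
For the same reason as $\theta_F$, it depends only on the class of $f$ in $U_P$. The Cauchy--Binet formula and \eqref{eq:JT} give
\begin{equation}\label{eq:tau}
\tau_{M,\bn}=\sum_{S}\xi_S\prod_{b\in B_P}\sigma_{\lambda(S_b)}(\bx_b).
\end{equation}
Here $S$ runs over the gap sets of type $\bn$, and $\xi_S\neq0$ is the determinant of the monomials of $S$ in a fixed basis of $\tO_P/M$.

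Let $F$ be as in Section \ref{sec:theta}. For $\bn\in\NN^B$, write $\bn_P$ for its restriction to $B_P$. We call $\bn$ \emph{admissible} if each $\bn_P$ is the type of a gap set of $M_P$ and
\begin{equation}\label{eq:admissible}
\sum_{b\in\tC_i}n_b=\chi(\tF|_{\tC_i})\qquad\text{for all }i .
\end{equation}
In this case we put $D_F(\bn)=\sum_PD_{M_P}(\bn_P)$. Twisting $F$ by an element of $\Jac(C)$ changes none of these data, once the local generators are twisted accordingly.

\begin{proposition}\label{prop:expansion}
Suppose that $H^1(\tF)=0$. For all $c\in(\CC^*)^B$ we have
\[
\theta_{F\otimes L_c}=\sum_{\bn\ \mathrm{admissible}}c^{\bn}\Big(\eta_\bn\prod_P\tau_{M_P,\bn_P}+\psi_\bn\Big),\qquad c^\bn=\prod_bc_b^{n_b},
\]
where the scalars $\eta_\bn$ and the polynomials $\psi_\bn$ do not depend on $c$. All monomials of $\psi_\bn$ have weight less than $D_F(\bn)$. Moreover, $\eta_\bn\neq0$ if $H^0(\tF(-\sum_bn_bb))=0$.
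\end{proposition}

\begin{proof}
For large $N$ let $V=\bigoplus_{b\in B}\CC[t_b]/(t_b^N)$. Order its monomial basis by singular point, then by branch, then by exponent. The map whose determinant is $\theta_{F\otimes L_c}$ factors as
\[
H^0(\tF)\longrightarrow V\xrightarrow{\ ce^f\ }V\longrightarrow Q .
\]
By Cauchy--Binet, the determinant is a sum of products of three minors, indexed by a set $T$ of monomials in the first copy of $V$ and a set $S$ in the second.

The last map is a direct sum over the singular points. Its minor vanishes unless $S$ is a union of gap sets, one for each $M_P$, and then it is the product of their coefficients $\xi$. The middle map is a direct sum over the branches. Its minor vanishes unless $S$ and $T$ have the same type $\bn$, and then it equals
\[
c^\bn\prod_{b\in B}\det\big(\sigma_{s-s'}(\bx_b)\big)_{s\in S_b,\ s'\in T_b},
\]
which is homogeneous of weight $\sum_b(|\lambda(S_b)|-|\lambda(T_b)|)$. The first map is a direct sum over the components. Its minor is a constant, which vanishes unless \eqref{eq:admissible} holds.

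So only admissible types occur. Fix one, and let $\eta_\bn$ be the first minor for the choice $T_b=\{0,\dots,n_b-1\}$. It is the determinant of a map with kernel $H^0(\tF(-\sum n_bb))$. By \eqref{eq:tau}, the terms with this $T$ add up to $c^\bn\eta_\bn\prod_P\tau_{M_P,\bn_P}$. Any other $T$ of type $\bn$ has $\sum_b|\lambda(T_b)|>0$, so its terms have weight less than $D_F(\bn)$.
\end{proof}

\section{Components of algebraic theta divisors}\label{sec:components}

In this section $C$ is unipotent with $g\geq1$. The polynomial $\theta_\bd$ may be zero or reducible, and our aim is to find the equation of $W_\bd$. We use a standard fact about deforming sections.

\begin{remark}\label{rmk:cup}
Let $K$ be a coherent sheaf on $C$ and $Z\subseteq\Jac(C)$ a subvariety. Let $L$ be a smooth point of $Z$ near which $h^0(K\otimes L)$ is constant on $Z$. By Grauert's theorem, each $s\in H^0(K\otimes L)$ extends over a neighborhood of $L$ in $Z$. The obstruction to extending $s$ to first order in a direction $\zeta\in H^1(\cO_C)$ is the image of $\zeta$ under the map $H^1(\cO_C)\to H^1(K\otimes L)$ induced by $s$. This map therefore vanishes on $T_LZ$.
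\end{remark}

\begin{lemma}\label{lem:pure}
The irreducible components of $\Theta$ are the $W_\bd$ with $|\bd|=\dim W_\bd=g-1$. For such $\bd$ we have $\theta_\bd\neq0$.
\end{lemma}

\begin{proof}
Each smooth point of $C$ defines, up to scale, an evaluation functional on $H^0(\omega_C)$, and these functionals span the dual space. At a tuple of points, the image of the differential of the Abel map is the span of their functionals. So $\dim W_\bd$ is the largest rank of a tuple of multidegree $\bd$.

Given $\bd\geq0$ of total degree $g-1$, take a tuple of largest rank and a maximal independent subtuple, of multidegree $\bd'$. Extend the subtuple to an independent tuple of $g-1$ points, of multidegree $\bd''$. Adding base points shows that $W_{\bd'}$ lies in both $W_\bd$ and $W_{\bd''}$, and $W_{\bd'}=W_\bd$ by dimension. So $W_\bd$ lies in the hypersurface $W_{\bd''}$. This proves the first claim.

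If $\dim W_\bd=g-1$, let $E$ be the sum of an independent tuple of multidegree $\bd$. Then $h^0(\cO_C(E))=h^1(\cO_C(E))=1$ by duality. If $\theta_\bd$ were zero, semicontinuity would give $h^0=1$ for all line bundles near $\cO_C(E)$. By Remark \ref{rmk:cup}, the map $H^1(\cO_C)\to H^1(\cO_C(E))$ would be zero. But this map is surjective.
\end{proof}

For a subcurve $Y$, let $\chi_Y=\chi(N|_Y)$, where $N$ is any line bundle of multidegree $\bd$. A multidegree of total degree $g-1$ is \emph{stable} if $\chi_Y>0$ for all subcurves $Y\neq C$. The next statement is the analog of Caporaso's theorem for nodal curves \cite[Theorem 3.1.2]{Caporaso}.

\begin{proposition}\label{prop:stable}
If $\bd\geq0$ is stable and $\theta_\bd\neq0$, then $\theta_\bd$ is irreducible and its zero set is $W_\bd$.
\end{proposition}

\begin{proof}
The zero set contains $W_\bd$, so it is not empty. Let $Z$ be one of its components, and let $N$ be the line bundle of multidegree $\bd$ given by a general point of $Z$. Take a nonzero section $s$ of $N$. Let $Y\neq C$ be the union of the components on which $s$ is identically zero, and let $K$ be the kernel of $N\to N|_Y$, with $K=N$ if $Y$ is empty.

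The map $s\colon\cO_C\to K$ has a cokernel with finite support, so $H^1(\cO_C)\to H^1(K)$ is surjective. There are finitely many possibilities for $Y$ and our point is general, so Remark \ref{rmk:cup} applies and shows that this surjection vanishes on a hyperplane. Hence $h^1(K)\leq1\leq h^0(K)$. If $Y$ were not empty, we would get $\chi_Y=-\chi(K)\leq0$, against stability. So $K=N$ and $h^0(N)=h^1(N)=1$, and there is a direction in which $s$ does not extend to first order.

The sequence \eqref{eq:sequence} also holds in families. Thus the matrix in \eqref{eq:theta} has corank one at our point, and its kernel vector does not extend to first order in that direction. This says that the derivative of its determinant is nonzero. So $\theta_\bd$ vanishes to order one along $Z$.

It remains to show that $Z\subseteq W_\bd$. Since $Y$ is empty, $s$ defines an effective Cartier divisor $E$. In a small analytic neighborhood of each singular point in its support, replace a local equation $\phi$ of $E$ with $\phi+z$, where $z\in\CC$ is small. This gives a holomorphic family of effective Cartier divisors $E_z$, which have multidegree $\bd$ by Rouch\'e's theorem on each branch. For $z\neq0$ they avoid the singular points. Letting $z\to0$, we see that our general point of $Z$ lies in $W_\bd$.
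\end{proof}

\begin{proposition}\label{prop:subcurve}
Suppose $|\bd|=\dim W_\bd=g-1$, and let $Y$ be a minimal subcurve with $\chi_Y=0$. Then $Y$ is a connected unipotent curve, and $\deg W_\bd$ is the degree of its theta function $\theta_{\bd|_Y}$.
\end{proposition}

\begin{proof}
Such a $Y$ exists because $\chi_C=0$. By Lemma \ref{lem:pure}, some $N$ of multidegree $\bd$ has $H^1(N)=0$. Then $H^1(N|_{Y'})=0$, and so $\chi_{Y'}\geq0$, for every subcurve $Y'$. By minimality, $Y$ is connected and $\bd|_Y$ is a stable multidegree of total degree $p_a(Y)-1$.

Since $H^1(\cO_C)\to H^1(\cO_Y)$ is surjective, so is the restriction $\pi\colon\Jac(C)\to\Jac(Y)$. Hence $Y$ is unipotent and $\pi$ is linear. As $N|_Y$ has no cohomology, $\theta_{\bd|_Y}\neq0$. By Proposition \ref{prop:stable}, the polynomial $\theta_{\bd|_Y}\circ\pi$ is irreducible. It vanishes on the hypersurface $W_\bd$, so it is the equation of $W_\bd$.
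\end{proof}

\section{Degrees of the theta functions}\label{sec:degrees}

We now turn to Theorems \ref{thm:formula} and \ref{thm:conjecture}. Two examples show how the formula works and what has to be proved.

\begin{example}
The quartic $y(y^2-x^3)=0$ is a cuspidal cubic together with its cuspidal tangent. At the singular point we have $x=t_1^2+t_2$ and $y=t_1^3$. The quotient $\tO_P/\cO_P$ has the basis
\[
t_1^0=-t_2^0,\qquad t_1,\qquad t_1^2=-t_2,\qquad t_1^4=-t_2^2,
\]
and all other monomials vanish in it. The multidegrees $(2,0)$, $(1,1)$, $(0,2)$ correspond to the types $(3,1)$, $(2,2)$, $(1,3)$. The largest gap sets of these types are
\[
(\{1,2,4\},\{0\}),\qquad(\{1,4\},\{0,1\}),\qquad(\{1\},\{0,1,2\}).
\]
Their sizes $4,4,1$ are the degrees of the three equations in \cite[Example 6.2]{ACL}. $\triangle$
\end{example}

\begin{example}
Let $C$ consist of $r\geq3$ concurrent lines in the plane, with linear coordinates $t_b$. A binary form of degree $k$ can be prescribed freely and uniquely on $k+1$ of the lines. So a gap set consists of any $r-1-k$ monomials of exponent $k$, for each $k\leq r-2$. The exponents always add up to $\binom r3$, and for every type $\bn$ that occurs we get
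\[
D_P(\bn)=\binom r3-\sum_b\binom{n_b}2 .
\]
For odd $r$, the type with all $n_b=(r-1)/2$ occurs: choose complementary sets of branches for the exponents $k$ and $r-2-k$. The theta function of the multidegree with all $d_i=(r-3)/2$ thus has degree $(r^3-r)/24$. Here all the terms of \eqref{eq:tau} have the same weight, so cancellation among them has to be excluded. $\triangle$
\end{example}

We will deduce both theorems from the following statement about arbitrary reduced curves.

\begin{theorem}\label{thm:general}
Let $C$ be a reduced connected projective curve, and let $u$ be the dimension of the unipotent part $U$ of $\Jac(C)$. Let $F$ be a torsion-free sheaf, of rank one on each component, with $\chi(F)=0$.
\begin{enumerate}
\item[(a)] The degrees of the theta functions on $U$ satisfy
\[
\max_{L\in\Jac(C)}\deg\theta_{F\otimes L}\;=\;\max_{\bn\ \mathrm{admissible}}D_F(\bn)\;\leq\;\sum_P\binom{u_P+1}2\;\leq\;\binom{u+1}2 .
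\]
\item[(b)] The largest degree of $\theta_N$, over all line bundles $N$ with $\chi(N)=0$, is $\sum_P\max_\bn D_P(\bn)$.
\item[(c)] Let $u\geq1$. If $\deg\theta_F=\binom{u+1}2$, then $\HH_b=\langle2,2u+1\rangle$ for some branch $b$. Conversely, if there is such a branch, then this degree is attained by a line bundle.
\end{enumerate}
\end{theorem}

\subsection{The contribution of one singular point}

Fix $M\subseteq\tO_P$ and $\bn\in\NN^{B_P}$ with $\sum n_b=\dim\tO_P/M$. Fix also positive real numbers $\varepsilon_b$. For $\ba\in\RR^{B_P}$, define the \emph{level} of a pair $(b,s)$ to be
\[
w_\ba(b,s)=\varepsilon_bs+a_b .
\]
Let $w_\ba(S)$ be the sum of the levels of the elements of $S$, and let $\Phi(\ba)$ be its maximum over the gap sets of all types. If $S$ attains this maximum, then for all real $\ell$
\begin{equation}\label{eq:greedy}
\#\{(b,s)\in S:w_\ba(b,s)\geq\ell\}=\dim\langle t_b^s:w_\ba(b,s)\geq\ell\rangle,
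\end{equation}
where the span is taken in $\tO_P/M$. Otherwise some monomial of level at least $\ell$ would involve an element of level less than $\ell$ when written in the basis $S$. Exchanging the two would increase $w_\ba(S)$.

\begin{lemma}\label{lem:duality}
We have
\[
\max\{w_{\mathbf0}(S):S\text{ a gap set of type }\bn\}=\inf_{\ba\in\RR^{B_P}}\big(\Phi(\ba)-\ba\cdot\bn\big),
\]
and the infimum is attained if there is a gap set of type $\bn$.
\end{lemma}

\begin{proof}
The base polytope of a matroid is the convex hull of the indicator vectors of its bases. We use the theorem of Edmonds \cite{Edmonds}, see also \cite[Section 41.4]{Schrijver}: for two matroids on the same finite set, the intersection of the base polytopes is the convex hull of the indicator vectors of the common bases.

Take the ground set $B_P\times\{0,\dots,N\}$ with $N$ large. The gap sets are the bases of a linear matroid, whose base polytope we call $\Pi$. The subsets of type $\bn$ are the bases of a partition matroid, whose base polytope is cut out in the unit cube by the equations $\sum_sy_{b,s}=n_b$. By Edmonds' theorem, the left side is the maximum of the linear function $w_{\mathbf0}$ on $\Pi$ subject to these equations. The lemma is now the duality theorem of linear programming, with one multiplier $a_b$ for each equation.
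\end{proof}

A first consequence is a formula for $D_M$ that involves no choice of coordinates. We write $\one=(1,\dots,1)$.

\begin{proposition}\label{prop:semigroup}
We have
\begin{equation}\label{eq:semigroupformula}
D_M(\bn)=\inf_{\ba\in\NN^{B_P}}\Big(\sum_{k\geq1}\rho_M(k\one-\ba)-\ba\cdot\bn\Big)-\sum_b\binom{n_b}2 .
\end{equation}
In particular, $D_P$ depends only on the value semigroup $\HH_P$.
\end{proposition}

\begin{proof}
Take all $\varepsilon_b=1$. The left side of Lemma \ref{lem:duality} is then $D_M(\bn)+\sum\binom{n_b}2$. Adding a multiple of $\one$ to $\ba$ does not change $\Phi(\ba)-\ba\cdot\bn$, so we may assume $\ba\geq0$. By \eqref{eq:greedy},
\[
\Phi(\ba)=\int_0^\infty\rho_M(\lceil\ell\one-\ba\rceil)\,d\ell=\int_0^1\sum_{k\geq1}\rho_M\big(k\one-\lfloor\ba+y\one\rfloor\big)\,dy,
\]
with rounding taken in each coordinate. For integral $\ba$ this is the sum in \eqref{eq:semigroupformula}. Since also $\ba=\int_0^1\lfloor\ba+y\one\rfloor\,dy$, each value of $\Phi(\ba)-\ba\cdot\bn$ is an average of its values at points of $\NN^{B_P}$. So these points give the same infimum.
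\end{proof}

The next lemma is the step that breaks the ties.

\begin{lemma}\label{lem:unique}
Suppose that the $\varepsilon_b$ are linearly independent over $\QQ$ and that gap sets of type $\bn$ exist. Then exactly one of them maximizes $\sum_b\varepsilon_b|\lambda(S_b)|$.
\end{lemma}

\begin{proof}
On gap sets of type $\bn$, this sum differs from $w_{\mathbf0}(S)$ by a constant. Let $S$ and $S'$ be maximizers, and let $\ba$ attain the infimum in Lemma \ref{lem:duality}. Then $w_\ba(S)=w_\ba(S')=\Phi(\ba)$. By \eqref{eq:greedy}, $S$ and $S'$ have the same number of elements at each level. They also have the same number of elements on each branch.

Form a bipartite graph whose vertices are the branches and the levels, with one edge from $b$ to $w_\ba(b,s)$ for each $(b,s)$ in the symmetric difference of $S$ and $S'$. It has no multiple edges, and every vertex has even degree. If $S\neq S'$, it contains a cycle
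\[
\ell_0,\ b_1,\ \ell_1,\ \dots,\ b_q,\ \ell_q=\ell_0
\]
with distinct branches $b_j$ and with $\ell_j\neq\ell_{j-1}$. Both $\ell_{j-1}$ and $\ell_j$ are levels of monomials on $b_j$, so $\ell_j-\ell_{j-1}=k_j\varepsilon_{b_j}$ for a nonzero integer $k_j$. Summing over $j$ gives $\sum_jk_j\varepsilon_{b_j}=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:key}
If $D_M(\bn)\neq-\infty$, there is a gap set $S$ of type $\bn$ and size $D_M(\bn)$ such that:
\begin{enumerate}
\item[(i)] the monomial $\prod_bx_{b,1}^{|\lambda(S_b)|}$ has a nonzero coefficient in $\tau_{M,\bn}$;
\item[(ii)] the elements $t_b^k$, with $b\in B_P$ and $k\in H(S_b)$, are linearly independent in $U_P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose the $\varepsilon_b$ independent over $\QQ$, and let $S$ be the maximizer of Lemma \ref{lem:unique}. There are finitely many gap sets, so $S$ has size $D_M(\bn)$ if the $\varepsilon_b$ are close enough to $1$. Give $x_{b,k}$ the $\varepsilon$-weight $k\varepsilon_b$. By \eqref{eq:tau} and the uniqueness of $S$, the part of $\tau=\tau_{M,\bn}$ of highest $\varepsilon$-weight is the single product
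\[
\xi_S\prod_b\sigma_{\lambda(S_b)}(\bx_b).
\]
This proves (i). Call its $\varepsilon$-weight $\beta$.

Let $k\in H(S_b)$. By Lemma \ref{lem:MN}, the derivative of the product with respect to $x_{b,k}$ is nonzero. So $\partial\tau/\partial x_{b,k}$ is nonzero, with highest $\varepsilon$-weight exactly $\beta-k\varepsilon_b$. These numbers are different for different pairs $(b,k)$, so the corresponding derivatives are linearly independent. Now suppose that a combination $\sum\alpha_{b,k}t_b^k$ over these pairs is zero in $U_P$. Since $\tau$ is a function on $U_P$, we get $\sum\alpha_{b,k}\,\partial\tau/\partial x_{b,k}=0$. Hence all $\alpha_{b,k}$ vanish.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(a) Each twist of $F$ has either a zero theta function or an expansion as in Proposition \ref{prop:expansion}. Since degree is at most weight, $\deg\theta_{F\otimes L}\leq\max_\bn D_F(\bn)$ for all $L$.

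For the converse, let $\bn$ be admissible. Apply Proposition \ref{prop:key} at each singular point to get sets $S_b$, $b\in B$. The monomial $\mu=\prod_{b\in B}x_{b,1}^{|\lambda(S_b)|}$ has degree and weight $D_F(\bn)$, and it occurs in $\prod_P\tau_{M_P,\bn_P}$. By \eqref{eq:admissible}, the line bundle $\tF(-\sum n_bb)$ has degree $g(\tC_i)-1$ on each $\tC_i$. A general line bundle with these degrees has no cohomology. Since $\nu^*$ is surjective on Jacobians, we may twist $F$ so that $\tF(-\sum n_bb)$ has none. Then $H^1(\tF)=0$ and $\eta_\bn\neq0$.

The monomial $\mu$ does not occur in $\psi_\bn$, because of its weight. So the coefficient of $\mu$ in $\theta_{F\otimes L_c}$ is a polynomial in $c$ in which $c^\bn$ occurs. It is nonzero for general $c$, and then $\deg\theta_{F\otimes L_c}\geq D_F(\bn)$. This proves the equality.

Let $h_b=\#H(S_b)$. Proposition \ref{prop:key}(ii) gives $\sum_{b\in B_P}h_b\leq u_P$. Using Lemma \ref{lem:hooks} and the identity $\binom{h+h'+1}2=\binom{h+1}2+\binom{h'+1}2+hh'$, we get
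\begin{equation}\label{eq:chain}
D_F(\bn)=\sum_{b\in B}|\lambda(S_b)|\leq\sum_{b\in B}\binom{h_b+1}2\leq\sum_P\binom{u_P+1}2\leq\binom{u+1}2 .
\end{equation}

(b) The upper bound follows from (a). Choose at each $P$ a type $\bn_P$ that maximizes $D_P$. A line bundle of degree $g(\tC_i)-1+\sum_{b\in\tC_i}n_b$ on each $C_i$ has Euler characteristic $\sum n_b-\sum\delta_P=0$, and $\bn$ is admissible for it. By (a), one of its twists attains the bound.

(c) If $\deg\theta_F=\binom{u+1}2$, then equality holds throughout \eqref{eq:chain} for some admissible $\bn$. So one branch $b$ has $h_b=u$ and $|\lambda(S_b)|=\binom{u+1}2$. Lemma \ref{lem:hooks} gives
\begin{equation}\label{eq:extremal}
n_b\geq u,\qquad H(S_b)=\{1,3,\dots,2u-1\}.
\end{equation}
By Proposition \ref{prop:key}(ii), the elements $t_b,t_b^3,\dots,t_b^{2u-1}$ are a basis of $U$, hence of $\CC[\![t_b]\!]/R_b$. So $\HH_b$ has $u$ gaps $w_1<\dots<w_u$, and Example \ref{ex:unibranch} applied to $R_b$ gives $w_j\geq2j-1$. On the other hand, $s\mapsto w_j-s$ sends the $w_j+1-j$ elements of $\HH_b$ below $w_j$ into $\{w_1,\dots,w_j\}$, so $w_j\leq2j-1$. Thus $\HH_b=\langle2,2u+1\rangle$.

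Conversely, suppose that a branch $b$ at $P$ has this semigroup. Then $t_b,t_b^3,\dots,t_b^{2u-1}$ are a basis of $U=U_P$. Together with the $t_{b'}^0$ for $b'\in B_P\setminus\{b\}$, they form a gap set of $\cO_P$ of size $\binom{u+1}2$. Now apply (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $F=\cO_C(\sum d_ip_i)$. Since $\Jac(C)=U$, all $\theta_{F\otimes L}$ are translates of $\theta_\bd$. Theorem \ref{thm:general}(a) therefore gives $\deg\theta_\bd=\max_\bn D_F(\bn)$. An admissible $\bn$ solves the equations
\[
\sum_{b\in B_P}n_b=\delta_P,\qquad\sum_{b\in\tC_i}n_b=d_i+1,
\]
which prescribe the sum of the $n_b$ at each vertex of the tree $G$. We have $\sum\delta_P=\sum(d_i+1)$ because $\chi(F)=0$. Removing leaves one at a time shows that the system has exactly one integer solution.

To find it, delete the edge $b$ and consider the subtree that contains the component through $b$. Its vertices are the components and the singular points of $Z_b$. Adding the equations of the former and subtracting those of the latter gives \eqref{eq:nb}. This solution is admissible exactly when all $D_P(\bn_P)$ are finite. If it is not, both sides of the formula are $-\infty$. The remaining claims are Proposition \ref{prop:semigroup} and Example \ref{ex:unibranch}.
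\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
The first claim is Lemma \ref{lem:pure}, and (a) is Proposition \ref{prop:subcurve}.

(b) By Lemma \ref{lem:pure}, $\theta_\bd$ is a nonzero polynomial vanishing on $W_\bd$. So
\[
\deg W_\bd\leq\deg\theta_\bd=\sum_b|\lambda(S_b)|,
\]
where the $S_b$ are as in \eqref{eq:chain}, for the unique admissible $\bn$. Put $e=\max_id_i$. By \eqref{eq:admissible}, each $S_b$ has at most $e+1$ elements. Lemma \ref{lem:hooks} then gives
\[
|\lambda(S_b)|\leq\varphi(h_b),\qquad\text{where }\varphi(h)=\sum_{j=0}^e\max(h-j,0).
\]
The function $\varphi$ is increasing and superadditive on $\NN$, and $\sum h_b\leq u=g$. Hence $\deg W_\bd\leq\varphi(g)=\binom{g+1}2-\binom{g-e}2$.

(c) If $\deg W_\bd=\binom{g+1}2$, then $\theta_\bd$ has the same degree. The proof of Theorem \ref{thm:general}(c) produces a branch $b$ with $\HH_b=\langle2,2g+1\rangle$, and $n_b\geq g$ by \eqref{eq:extremal}. If $b\in\tC_i$, then $d_i+1\geq n_b$, so $d_i=g-1$.

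Conversely, suppose that $d_i=g-1$ and that $b\in\tC_i$ is a branch at $P$ with this semigroup. Then $t_b\CC[\![t_b]\!]$ maps onto $U$, so $U_{P'}=0$ for $P'\neq P$. Let $C^*$ be the integral curve of genus $g$ with normalization $\tC_i$ and a single singularity, at $b$, with completed local ring $R_b$. We claim that restriction to $\tC_i$ is an isomorphism $H^0(\omega_C)\to H^0(\omega_{C^*})$.

Let $\omega\in H^0(\omega_C)$. It has no residues, since $C$ has no periods. It has at most simple poles over any $P'\neq P$, since $\fm_{P'}=\widetilde\fm_{P'}$, and so it is regular there. As $G$ is a tree, $b$ is the only point of $\tC_i$ over $P$. Moreover $\operatorname{Res}_b(f\omega)=0$ for all $f\in R_b$. So the restriction lies in $H^0(\omega_{C^*})$. If it is zero, the functional $f\mapsto\sum\operatorname{Res}(f\omega)$ on $U$ vanishes on the image of $t_b\CC[\![t_b]\!]$, hence on $U$. Then $\omega$ has no poles on a union of projective lines, and $\omega=0$. Both spaces have dimension $g$, so the claim follows.

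The Abel map of multidegree $\bd$ only involves integrals on $\tC_i$. Thus $W_\bd$ is linearly isomorphic to the theta divisor of $C^*$. By (a) and Theorem \ref{thm:formula} for $C^*$, its degree is $|(g,g-1,\dots,1)|=g(g+1)/2$.
\end{proof}

\section{Further discussion on extremal and nonreduced curves}\label{sec:further}

We end with two examples on the limits of the results. The first shows that the bound $g(g+1)/2$ cannot be lowered for reducible curves, even those with planar singularities and no nodes. We do not claim that the finer bound of Theorem \ref{thm:conjecture}(b) is attained in every multidegree.

\begin{example}
For $g\geq2$, let $C=C_1\cup C_2$ have rational components and one singular point, of type $D_{2g+1}$. Its local equation is $x(y^2-x^{2g-1})=0$, where $x=0$ is the branch of $C_2$. Here $\delta_P=g+1$, so $C$ is a unipotent Gorenstein curve of genus $g$. On the branch $b$ of $C_1$ we have $(x,y)=(t^2,t^{2g-1})$. The functions vanishing on $C_2$ restrict to $t^2\,\CC[\![t^2,t^{2g-1}]\!]$, so $\HH_b=\langle2,2g+1\rangle$. As in the last proof, $W_{(g-1,0)}$ is a hypersurface of degree $g(g+1)/2$, although $C_1$ itself has genus only $g-1$. $\triangle$
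\end{example}

The second example shows that the bound in Theorem \ref{thm:general} needs the curve to be reduced.

\begin{example}\label{ex:nonreduced}
Let $Y$ be a cuspidal cubic, and write $N_z$ for the line bundle given by $z\in\Jac(Y)=\CC$. For $z\neq0$ it has no cohomology. Let $X$ be the $k$-fold zero section in the total space of $N_{-1}$, with projection $\pi\colon X\to Y$, so that
\[
\pi_*\cO_X=N_0\oplus N_1\oplus\dots\oplus N_{k-1}.
\]
Then $X$ is Gorenstein, $h^0(\cO_X)=h^1(\cO_X)=1$, and $\pi^*$ identifies $\Jac(Y)$ with $\operatorname{Pic}^0(X)$. Since $\pi_*\pi^*N_z=\bigoplus_{j=0}^{k-1}N_{z+j}$, the bundle $\pi^*N_z$ has a nonzero section exactly for $z=0,-1,\dots,1-k$. The theta function is $z(z+1)\cdots(z+k-1)$. Its degree $k$ is arbitrary, while the genus is one. $\triangle$
\end{example}

\end{document}
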